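\documentclass[a4paper]{amsart}
\usepackage{amssymb,esint}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ex}{\mathbb E}
\newcommand{\TT}{{\bf T}}
\newcommand{\MM}{{\bf M}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}

\title{Second order estimates via singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the derivative of the stress $|Du|^{p-2}Du$ of a solution to $-\triangle_pu=\mu$, $p>2$, pointwise by a linear maximal singular integral of $\mu$. The bound contains a weight, which disappears whenever the $C^{p'}$-regularity conjecture holds. We prove this conjecture for $2<p\le 2.05$ in every dimension, and for $2<p\le 7/3$ in dimension three. In these cases, as well as in the plane and for large $p$, we obtain second order Calder\'on--Zygmund estimates for all exponents, and Lipschitz continuity of the stress for Dini continuous data.
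\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $\Omega\subset\R^n$ be open, $n\ge2$, and let $p>2$. We consider the equation
\begin{equation}\label{eq}
-\dv\sigma=\mu\,,\qquad \sigma:=|Du|^{p-2}Du\,,
\end{equation}
where $\mu$ is a signed Radon measure. Although no representation formula is available, solutions obey pointwise bounds like those for the Poisson equation. Kilpel\"ainen \& Mal\'y \cite{KiM} estimated $u$ by a Wolff potential of $\mu$, and Duzaar \& Mingione \cite{DM} did the same for $Du$. Kuusi \& Mingione \cite{KM1} then showed that the stress $\sigma$ is controlled by the Riesz potential $I_1(|\mu|)$, exactly as when $p=2$.

The linear theory has one more level: second derivatives are singular integrals of $\mu$. At this level the non-linear theory has so far consisted of integral estimates. The most recent ones, by De Filippis, Kuusi \& Mingione \cite{DKM}, give $D\sigma\in L^\gamma_\loc$ when $\mu\in L^\gamma_\loc$ and $1<\gamma<2+\sigma_0$, for some $\sigma_0>0$. Here we show that \emph{the derivative of the stress is controlled pointwise by a linear singular integral of $\mu$}. This requires cancellations in $\mu$ to survive the non-linearity, a feature which has no counterpart in the bounds for $u$ and $Du$.

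\subsection{Pointwise second order estimates}
For a unit vector $e$ we set $a_e:=I+(p-2)e\otimes e$. We denote by $\Gamma_e$ the standard fundamental solution of $-\dv(a_eD\,\cdot)$, and we let $K_e:=D^2\Gamma_e$ in $\R^n\setminus\{0\}$. The operators acting on the datum are
\begin{align*}
\TT_e^\mu(x_0,R)&:=\sup_{0<r<\varrho\le R}\left|\int_{r<|x_0-y|<\varrho}K_e(x_0-y)\,d\mu(y)\right|,\\
\TT^\mu(x_0,R)&:=\sup_{|e|=1}\TT^\mu_e(x_0,R)\,,\qquad
\MM^\mu(x_0,R):=\sup_{0<r\le R}\frac{|\mu|(\overline{B}(x_0,r))}{r^n}\,.
\end{align*}
They do not depend on the solution, and $\TT^\mu$ has the mapping properties of an ordinary maximal Calder\'on--Zygmund operator; see Section \ref{s6}. Since $D\sigma$ need not be a function, we measure it by
$$
\MM^\sharp\sigma(x_0,R):=\sup_{0<r\le R}\frac1r\fint_{B(x_0,r)}|\sigma-(\sigma)_{B(x_0,r)}|\,dx\,.
$$
This dominates a multiple of $|D\sigma(x_0)|$ almost everywhere when $\sigma\in W^{1,1}_\loc$. The degeneracy of the equation enters through a single number.

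\begin{definition}
A number $\beta\in(0,1]$ is \emph{admissible} for $(n,p)$ if every $p$-harmonic function $v$ in $\R^n$ with $|Dv(x)|^{p-1}\le c(1+|x|^\beta)$ is affine.
\end{definition}

All sufficiently small $\beta$ are admissible, by the classical estimate \eqref{c1a} below. By a \emph{solution} to \eqref{eq} we mean either a weak solution in $W^{1,p}_\loc(\Omega)$ or a solution obtained as a limit of approximations (SOLA); see Section \ref{s5}.

\begin{theorem}[Singular integral bound]\label{main}
Let $p>2$, let $\beta$ be admissible, and let $u$ be a solution to \eqref{eq}. Assume that $\overline B(x_0,R)\subset\Omega$ and that
$$
\Theta:=\fint_{B(x_0,R)}|\sigma|\,dx+R\,\MM^\mu(x_0,R)<\infty\,.
$$
Then $x_0$ is a Lebesgue point of $\sigma$, and
\begin{equation}\label{est}
\MM^\sharp\sigma(x_0,R)\le c\,\TT^\mu(x_0,R)+c\left(\frac{\Theta}{|\sigma(x_0)|}\right)^{\frac1\beta-1}\frac{\Theta}{R}
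\end{equation}
with $c\equiv c(n,p,\beta)$; for $\beta<1$ nothing is claimed in \eqref{est} when $\sigma(x_0)=0$. If $\beta=1$ is admissible, then
\begin{equation}\label{lin}
\MM^\sharp\sigma(x_0,R)\le c\,\TT^\mu(x_0,R)+c\,\MM^\mu(x_0,R)+\frac cR\fint_{B(x_0,R)}|\sigma|\,dx\,,
\end{equation}
whether or not $\sigma(x_0)$ vanishes.
\end{theorem}

Estimate \eqref{lin} is linear in $(\sigma,\mu)$, and for $p=2$ it is a form of Cotlar's inequality. The range of $\beta$ in \eqref{est} is optimal up to the endpoint; see Remark \ref{sharp}. The singular integral cannot be dispensed with, since it gives an exact criterion, valid for all $p>2$ and $n\ge2$.

\begin{theorem}[Pointwise Lipschitz criterion]\label{crit}
Let $u$ be a solution to \eqref{eq}, with $\overline B(x_0,R)\subset\Omega$, $\MM^\mu(x_0,R)<\infty$ and $\sigma(x_0)\ne0$. Let $e:=\sigma(x_0)/|\sigma(x_0)|$. Then
$$
\MM^\sharp\sigma(x_0,R)<\infty\quad\Longleftrightarrow\quad\TT_e^\mu(x_0,R)<\infty\,.
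$$
\end{theorem}

\subsection{The linear estimate and the $C^{p'}$ conjecture}
The $C^{p'}$-regularity conjecture states that solutions to \eqref{eq} with bounded $\mu$ belong to $C^{1,1/(p-1)}_\loc$. For given $(n,p)$ it holds if and only if $\beta=1$ is admissible. One implication is recovered in Corollary \ref{cor} below; the other, which we shall not use, follows from \cite{Gap}. Admissibility of $\beta=1$ is known in three cases:
\begin{itemize}
\item for $n=2$ and all $p>2$, since planar $p$-harmonic functions satisfy \eqref{c1a} with some $\alpha>1/(p-1)$; see \cite{IM,BK} and \cite[Proposition 2]{ATU};
\item for $2<p<2+\ep_n$, by Lee \& Lee \cite{LL}; see also \cite{Sh};
\item for $p\ge p_0(n)$, by Ma, Wang \& Zhu \cite[Theorem 1.1]{MWZ}.
\end{itemize}
The thresholds $\ep_n$ and $p_0(n)$ depend on the dimension and come from indirect arguments. The next result gives explicit ranges, the first of which is \emph{independent of the dimension}.

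\begin{theorem}[Liouville theorem at the critical growth]\label{liou}
The exponent $\beta=1$ is admissible, and the $C^{p'}$ conjecture holds, in each of the following cases:
\begin{itemize}
\item[(a)] $n\ge2$ and $2<p\le 2+1/20$;
\item[(b)] $n=3$ and $2<p\le 7/3$.
\end{itemize}
\end{theorem}

We do not settle the conjecture for the remaining exponents when $n\ge3$. For those, Theorem \ref{crit} and estimate \eqref{est} are unconditional, while \eqref{lin} and the following corollary are conditional on the conjecture.

\begin{cor}[Linear second order theory]\label{cor}
Assume that $\beta=1$ is admissible, as it is in the three known cases and in those of Theorem \ref{liou}. Let $u$ be a solution to \eqref{eq}.
\begin{itemize}
\item[(i)] If $\mu\in L^\gamma_\loc(\Omega)$ with $1<\gamma<\infty$, then $\sigma\in W^{1,\gamma}_\loc(\Omega)$. Whenever $\overline B_{2R}\subset\Omega$ and $w$ is a weight in the Muckenhoupt class $A_\gamma$,
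\begin{equation}\label{cz}
\|D\sigma\|_{L^\gamma(B_R,w)}\le c\|\mu\|_{L^\gamma(B_{2R},w)}+\frac{c\,w(B_R)^{1/\gamma}}R\fint_{B_{2R}}|\sigma|\,dx\,,
\end{equation}
with $c\equiv c(n,p,\gamma,[w]_{A_\gamma})$.
\item[(ii)] If $\mu$ is Dini continuous, then $\sigma$ is locally Lipschitz continuous.
\item[(iii)] If $\mu\in L^\infty_\loc(\Omega)$, then $u\in C^{1,1/(p-1)}_\loc(\Omega)$.
\end{itemize}
\end{cor}

\subsection{Related estimates}
Cianchi \& Maz'ya \cite{CM} proved that $\sigma\in W^{1,2}_\loc$ for $\mu\in L^2_\loc$. For measure data, Avelin, Kuusi \& Mingione \cite{AKM} obtained differentiability of $\sigma$ of every order less than one, and \cite{DKM} reaches order one. The results of \cite{DKM} cover general vector fields and all $p>1$; in that generality, and already for the $p$-Laplacean with $p<2$, some upper bound on $\gamma$ is necessary \cite[Remark 1.7]{DKM}. Corollary \ref{cor} removes this bound for the degenerate $p$-Laplacean. To our knowledge (i) and (ii) are new even in the plane, where Balci, Diening \& Weimar \cite{BDW} treated orders less than one. Pointwise oscillation estimates of order less than one are in \cite{BCDKS,KM2}.

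Our proofs borrow several ideas. The comparison and iteration scheme is that of \cite{DM}, and the distinction between degenerate and non-degenerate scales is used at the gradient level in \cite{KM1}. Lemma \ref{lev} is a level set argument of Maz'ya and Talenti \cite{Ta}. The use of Liouville theorems in blow-up arguments is standard, and appears in this context in \cite{MWZ}. Gaussian monotonicity formulas go back, among others, to Poon \cite{Po}, and the method for Theorem \ref{liou}(b) is that of Cordes \cite{Co}.

\subsection{Plan of the paper}
Section \ref{s3} proves Theorems \ref{main} and \ref{crit} for weak solutions. Above a stopping scale the stress decays because of the Liouville property; below it the equation can be linearized with a summable error, and this produces the singular integral. Section \ref{s4}, which is independent of Section \ref{s3}, contains the Liouville theorems. Section \ref{s5} deals with SOLA, and Section \ref{s6} with Corollary \ref{cor}.

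\section{Notation}\label{s2}
The letter $c$ denotes a constant which may change from line to line; unless otherwise stated it depends only on $n,p$ and, where relevant, $\beta$. We write $(g)_B$ for the average of $g$ on $B$, and $p':=p/(p-1)$. Matrices carry the Hilbert--Schmidt norm. We set $A(z):=|z|^{p-2}z$, so that $\sigma=A(Du)$, and we fix the exponent
$$
q:=\min\left\{p',\frac{2n}{2n-1}\right\}\in\left(1,\frac n{n-1}\right),\qquad q<2\,.
$$
When a center has been chosen, all balls share it, and
$$
N(r):=\fint_{B_r}|\sigma|\,dx\,,\quad E(r):=\fint_{B_r}|\sigma-(\sigma)_{B_r}|\,dx\,,\quad m(r):=\frac{|\mu|(\overline B_r)}{r^{n-1}}\,.
$$
Note that $E(r)\le2\fint_{B_r}|\sigma-\xi|\,dx$ for every $\xi\in\R^n$.

\section{Pointwise estimates}\label{s3}
In this section $u\in W^{1,p}_\loc(\Omega)$ is a weak solution to \eqref{eq}.

\subsection{Basic preliminaries}
We use the elementary inequalities
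\begin{align}
\langle A(z_1)-A(z_2),z_1-z_2\rangle&\ge c^{-1}(|z_1|+|z_2|)^{p-2}|z_1-z_2|^2\,,\label{mon}\\
|A(z_1)-A(z_2)|&\le c|z_2|^{p-2}|z_1-z_2|+c|z_1-z_2|^{p-1}\,,\label{up}\\
|A^{-1}(\xi_1)-A^{-1}(\xi_2)|&\le c|\xi_2|^{p'-2}|\xi_1-\xi_2|\qquad(\xi_2\ne0)\,.\label{inv}
\end{align}
If $v$ is $p$-harmonic in $B_r$, then $v$ is smooth where $Dv\neq0$, and
\begin{equation}\label{c1a}
\sup_{B_{3r/4}}|Dv|+r^\alpha[Dv]_{C^{0,\alpha}(B_{3r/4})}\le c\fint_{B_r}|Dv|\,dx
\end{equation}
for some $\alpha\equiv\alpha(n,p)>0$; see for instance \cite[Section 3.2]{DM}.

\begin{lemma}\label{lev}
Let $t\in\{2,p\}$ and $w\in W^{1,t}(B_r)$. If
$$
\int_{B_r\cap\{k<w<k+h\}}|Dw|^t\,dx\le Lh\qquad\text{for all }k\in\R,\ h>0\,,
$$
then $\big(\fint_{B_r}|Dw|^{q(t-1)}dx\big)^{1/q}\le cLr^{1-n}$.
\end{lemma}

\begin{proof}
We may assume that $0$ is a median of $w$, and it suffices to estimate the integral over $\{w>0\}$. For $k>0$ and $1\le s\le t$ let $\lambda(k):=|\{w>k\}|$ and $F_s(k):=\int_{\{w>k\}}|Dw|^s\,dx$. By H\"older's inequality $F_s$ is absolutely continuous, and
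$$
-F_s'\le L^{s/t}(-\lambda')^{1-s/t}\qquad\text{a.e.}
$$
For $s=1$, the coarea formula and the relative isoperimetric inequality turn this into $\lambda^{(n-1)/n}\le cL^{1/t}(-\lambda')^{1-1/t}$. We raise this inequality to the power $q$ and multiply it by the previous one for $s=q(t-1)\le t$. Where $\lambda>0$ we obtain
$$
-F_s'\le cL^q(-\lambda')\lambda^{-q(n-1)/n}\,.
$$
Since $q(n-1)/n<1$, integration in $k$ gives the assertion.
\end{proof}

\subsection{Comparison estimates}
Let $\overline B_r\subset\Omega$ and let $v\in u+W^{1,p}_0(B_r)$ be $p$-harmonic. We test the difference of the two equations with $\Phi(u-v)-\Phi(0)$, where $\Phi(t):=\min\{(t-k)_+,h\}$. By \eqref{mon},
\begin{equation}\label{levels}
\int_{B_r\cap\{k<u-v<k+h\}}(|Du|+|Dv|)^{p-2}|Du-Dv|^2\,dx\le ch|\mu|(B_r)\,.
\end{equation}
Lemma \ref{lev} with $t=p$ then gives the familiar estimate
\begin{equation}\label{comp}
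\left(\fint_{B_r}|Du-Dv|^{q(p-1)}\,dx\right)^{1/q}\le c\,m(r)\,.
\end{equation}
At a non-degenerate scale this improves to a linear estimate for the stress.

\begin{lemma}\label{nondeg}
There is $\delta_0\equiv\delta_0(n,p)\in(0,1/4)$ with the following property. If
$E(r)+m(r)<\delta_0N(r)$, then there is $\tau\in C^2(B_{r/4},\R^n)$ such that
\begin{gather}
\left(\fint_{B_{r/4}}|\sigma-\tau|^q\,dx\right)^{1/q}\le c\,m(r)\,,\label{n1}\\
\sup_{B_{r/4}}\big(|\tau-(\sigma)_{B_r}|+r|D\tau|+r^2|D^2\tau|\big)\le c\big(E(r)+m(r)\big)\,.\label{n2}
\end{gather}
\end{lemma}

\begin{proof}
By scaling we assume $r=1$ and $N(1)=1$. Write $E:=E(1)$, $m:=m(1)$ and $\bar\sigma:=(\sigma)_{B_1}$, so that $3/4\le|\bar\sigma|\le1$. Take $v$ as above and let $\tau:=A(Dv)$.

By \eqref{comp} and \eqref{c1a}, $Dv$ and $\tau$ are bounded in $C^{0,\alpha}(B_{3/4})$. By \eqref{up} and \eqref{comp},
$$
\|\tau-\bar\sigma\|_{L^1(B_{3/4})}\le c\big(E+m^{1/(p-1)}+m\big)\le c\,\delta_0^{1/(p-1)}\,.
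$$
Hence, for $\delta_0$ small, $|\tau-\bar\sigma|\le1/4$ in $B_{1/2}$, and there $|Dv|\ge1/2$. Now \eqref{levels} shows that Lemma \ref{lev} applies in $B_{1/2}$ with $t=2$, so that $\|Du-Dv\|_{L^q(B_{1/2})}\le cm$. Together with \eqref{up} and \eqref{comp} this yields
$$
\|\sigma-\tau\|_{L^q(B_{1/2})}\le cm\,,
$$
which contains \eqref{n1}.

In $B_{1/2}$ the equation for $v$ is uniformly elliptic, so Schauder theory bounds all derivatives of $Dv$ in $B_{3/8}$. With $\bar z:=A^{-1}(\bar\sigma)$, every component $w$ of $Dv-\bar z$ solves the linear equation $\dv(\partial A(Dv)Dw)=0$. Interior estimates and \eqref{inv} give
$$
\|Dv-\bar z\|_{C^2(B_{1/4})}\le c\|Dv-\bar z\|_{L^1(B_{3/8})}\le c\|\tau-\bar\sigma\|_{L^1(B_{1/2})}\le c(E+m)\,.
$$
The chain rule now gives \eqref{n2}.
\end{proof}

\subsection{A decay estimate at degenerate scales}
This is the only place where admissibility is used.

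\begin{lemma}\label{deg}
Let $\beta$ be admissible and $\delta\in(0,1)$. Let $M:=\MM^\mu(x_0,R)$ and $\Theta$ be as in Theorem \ref{main}. If $0<r\le R$ and
\begin{equation}\label{degen}
E(\varrho)+\varrho M\ge\delta N(\varrho)\qquad\text{for all }\varrho\in[r,R]\,,
\end{equation}
then $N(r)\le c(r/R)^\beta\Theta$, with $c\equiv c(n,p,\beta,\delta)$.
\end{lemma}

\begin{proof}
We assume $x_0=0$ and $R=1$. If the claim fails, there are solutions $u_j$ and radii $r_j$ satisfying \eqref{degen} and $r_j^{-\beta}N_j(r_j)>j\Theta_j$. Let $\varrho_j$ maximize $\varrho^{-\beta}N_j(\varrho)$ on $[r_j,1]$. Since $N_j(\varrho)\le\varrho^{-n}\Theta_j$, we have $\varrho_j\to0$. Set
$$
\tilde u_j(x):=\frac{u_j(\varrho_jx)}{\varrho_jN_j(\varrho_j)^{1/(p-1)}}\,.
$$
For $1\le t\le1/\varrho_j$ the quantities associated with $\tilde u_j$ satisfy
$$
\tilde N_j(t)\le t^\beta\,,\qquad \tilde m_j(t)\le\frac{t\varrho_jM_j}{N_j(\varrho_j)}\le\frac tj\,,\qquad\tilde E_j(1)\ge\delta-\frac1j\,.
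$$
Fix $t\ge1$. By \eqref{comp} there are $p$-harmonic functions $v_j$ in $B_{2t}$ with $D\tilde u_j-Dv_j\to0$ in $L^{p-1}(B_{2t})$, and by \eqref{c1a} the sequence $\{Dv_j\}$ is precompact in $C^0(\overline B_t)$. A diagonal subsequence of $\{D\tilde u_j\}$ therefore converges in $L^{p-1}_\loc(\R^n)$ to $Dv$, where $v$ is $p$-harmonic in $\R^n$. The stresses converge in $L^1_\loc$. Thus $\fint_{B_t}|Dv|^{p-1}dx\le t^\beta$ for $t\ge1$, and $|Dv(x)|^{p-1}\le c(1+|x|^\beta)$ by \eqref{c1a}. It follows that $v$ is affine, which contradicts $\tilde E_j(1)\ge\delta-1/j$.
\end{proof}

\subsection{Proof of the main estimates}
\begin{proof}[Proof of Theorem \ref{main}]
We take $x_0=0$ and write $M:=\MM^\mu(0,R)$, so that $m(r)\le rM$ for $r\le R$. The proof has five steps.

\emph{Step 1: Two one-step inequalities.}
For a unit vector $e$ choose $\phi\in C_0^\infty(B_1)$, with integral one, which is a function of $\langle a_e^{-1}x,x\rangle$ alone. We use rotations of one fixed function, so no constant depends on $e$. Let $\phi_r(x):=r^{-n}\phi(x/r)$ and
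$$
G_e(r):=-\int\sigma\otimes D\phi_r\,dx\,.
$$
This is an average of the distributional derivative $D\sigma$. For every affine map $\ell$,
\begin{equation}\label{G}
|G_e(r)-D\ell|\le\frac cr\fint_{B_r}|\sigma-\ell|\,dx\,;\qquad\text{in particular }\ |G_e(r)|\le\frac{cE(r)}r\,.
\end{equation}
Suppose that $r\le R$ satisfies
\begin{equation}\label{good}
E(r)+rM<\delta_0N(r)\,.
\end{equation}
Let $\ell$ be the first order Taylor polynomial at $0$ of the map $\tau$ from Lemma \ref{nondeg}. For $0<\theta<1/4$ we have
$$
\fint_{B_{\theta r}}|\sigma-\ell|\,dx\le c\theta^2E(r)+c\theta^{-n}rM\,,\qquad r|D\ell|\le c\big(E(r)+rM\big)\,,
$$
and also $E(\theta r)\le2\fint_{B_{\theta r}}|\sigma-\ell|\,dx+2\theta r|D\ell|$. We estimate $|D\ell|$ first as just stated, and then by \eqref{G} at the radius $\theta r$. For some $c_1\equiv c_1(n,p)\ge1$ and every $e$ this gives
\begin{align}
E(\theta r)&\le c_1\theta E(r)+c_1\theta^{-n}rM\,,\label{one}\\
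\frac{E(\theta r)}{\theta r}&\le2|G_e(\theta r)|+c_1\theta\,\frac{E(r)}r+c_1\theta^{-n-1}M\,.\label{two}
\end{align}
We now fix $\kappa\in(0,1)$ with $\kappa q>1$ and $\kappa\ge1/(p-1)$, and then $\theta<1/4$ with $c_1\theta\le\theta^\kappa/2$. Finally we set
$$
L:=2c_1\theta^{-n-\kappa}\,,\qquad S:=\frac{L\theta^{-n}}{1-\theta^\kappa}\,,\qquad\delta:=\min\left\{\frac{\delta_0}{4L},\frac1{4S}\right\}.
$$
All these numbers depend only on $n$ and $p$.

\emph{Step 2: The stopping scale.}
Let $r_0$ be the supremum of the radii $r\in(0,R]$ such that $E(r)+rM<\delta N(r)$, with $r_0:=0$ if there are none. By Lemma \ref{deg} and continuity,
\begin{equation}\label{above}
N(r)\le c\left(\frac rR\right)^\beta\Theta\qquad\text{whenever }r>0\text{ and }r_0\le r\le R\,;
\end{equation}
for $r_0=R$ this is trivial. If $r_0=0$, then the origin is a Lebesgue point with $\sigma(0)=0$. If moreover $\beta=1$, then $E(r)/r\le c\Theta/R$ for all $r\le R$, which gives \eqref{lin}. From now on we assume $r_0>0$. Then
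$$
N_0:=N(r_0)>0\,,\qquad H:=E(r_0)+r_0M\le\delta N_0\,.
$$

\emph{Step 3: Non-degeneracy persists.}
Let $r_i:=\theta^ir_0$ and $\Phi_i:=E(r_i)+Lr_iM$. We prove by induction that \eqref{good} holds at every $r_i$ and that
\begin{equation}\label{ind}
\Phi_i\le L\theta^{i\kappa}H\,.
\end{equation}
This is clear for $i=0$. Suppose it is true up to $i$. By \eqref{one} and the choice of $\theta$ and $L$ we have $\Phi_{i+1}\le\theta^\kappa\Phi_i$, which gives \eqref{ind} for $i+1$. Moreover
$$
|(\sigma)_{B_{r_{i+1}}}-(\sigma)_{B_{r_0}}|\le\theta^{-n}\sum_{j=0}^iE(r_j)\le SH\le\frac{N_0}4\,.
$$
Since $|(\sigma)_{B_{r_0}}|\ge N_0-E(r_0)\ge3N_0/4$, we get $N(r_{i+1})\ge N_0/2$. On the other hand $\Phi_{i+1}\le L\delta N_0\le\delta_0N_0/4$. Hence \eqref{good} holds at $r_{i+1}$, and the induction is complete.

By \eqref{ind} the averages $(\sigma)_{B_{r_i}}$ converge to a vector $\sigma_0$, and
\begin{equation}\label{leb}
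\frac{N_0}2\le|\sigma_0|\le2N_0\,,\qquad\fint_{B_r}|\sigma-\sigma_0|\,dx\le c\left(\frac r{r_0}\right)^\kappa H\quad\text{for }r\le r_0\,.
\end{equation}
So the origin is a Lebesgue point, with $\sigma(0)=\sigma_0$. Applying \eqref{n1} and \eqref{n2} at the radii $r_i$, we also find
\begin{equation}\label{lq}
\left(\fint_{B_r}|\sigma-\sigma_0|^q\,dx\right)^{1/q}\le c\left(\frac r{r_0}\right)^\kappa H\qquad\text{for }r\le\varrho:=\frac{r_0}4\,.
\end{equation}

\emph{Step 4: Linearization.}
Let $z_0:=A^{-1}(\sigma_0)$ and $e:=\sigma_0/|\sigma_0|$, so that $\partial A(z_0)=|z_0|^{p-2}a_e$. Define $U$ and $g$ by
$$
U(x):=|z_0|^{p-2}\big(u(x)-\langle z_0,x\rangle\big)\,,\qquad\sigma=\sigma_0+a_eDU+g\,.
$$
Thus $g=\sigma-\sigma_0-\partial A(z_0)\big(A^{-1}(\sigma)-A^{-1}(\sigma_0)\big)$. We use Taylor's formula where $|\sigma-\sigma_0|\le|\sigma_0|/2$, and \eqref{inv} elsewhere. Since $1<q<2$, this gives
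$$
|g|\le c|\sigma-\sigma_0|\min\left\{1,\frac{|\sigma-\sigma_0|}{|\sigma_0|}\right\}\le c|\sigma_0|^{1-q}|\sigma-\sigma_0|^q\,.
$$
By \eqref{lq} and $H\le|\sigma_0|$ we get $\fint_{B_r}|g|\,dx\le c(r/r_0)^{\kappa q}H$ for $r\le\varrho$. As $\kappa q>1$, summation over dyadic annuli yields
\begin{equation}\label{g}
\int_{B_\varrho}\frac{|g(y)|}{|y|^{n+1}}\,dy\le\frac{cH}{r_0}\,.
\end{equation}
Let $W(r):=\int U\,D^2\phi_r\,dx$. Then $G_e(r)=a_eW(r)-\int g\otimes D\phi_r\,dx$, and \eqref{g} implies
\begin{equation}\label{GW}
|G_e(r)-a_eW(r)|\le\frac{cH}{r_0}\qquad\text{for }r\le\varrho\,.
\end{equation}

Now fix $r<\varrho$. By the mean value property on the ellipsoids associated with $a_e$, we have $\Gamma_e*\phi_r=\Gamma_e$ outside a compact subset of $B_r$. Consequently
$$
\psi:=\Gamma_e*(\phi_r-\phi_\varrho)\in C_0^\infty(B_\varrho)\,,\qquad-\dv(a_eD\psi)=\phi_r-\phi_\varrho\,.
$$
By scaling, $|D^k(\Gamma_e*\phi_r)(y)|\le c(r+|y|)^{2-n-k}$ for $k=2,3$. Therefore $|D^3\psi(y)|\le c|y|^{-n-1}$, and
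\begin{equation}\label{ker}
\big|D^2\psi(y)-K_e(y){\bf 1}_{\{r<|y|<\varrho\}}\big|\le cr^{-n}{\bf 1}_{\overline B_r}(y)+c\varrho^{-n}{\bf 1}_{B_\varrho}(y)\,.
\end{equation}
We test \eqref{eq} with $D_{jk}\psi$ and obtain
$$
W_{jk}(r)-W_{jk}(\varrho)=\int\langle a_eDU,DD_{jk}\psi\rangle\,dy=\int D_{jk}\psi\,d\mu-\int\langle g,DD_{jk}\psi\rangle\,dy\,.
$$
The last integral is bounded by \eqref{g}. By \eqref{ker}, the one before it differs from the truncated singular integral by at most $cM\le cH/r_0$. Moreover $|G_e(\varrho)|\le cE(r_0)/r_0$ by \eqref{G}. Using \eqref{GW} we arrive at the approximate representation formula
\begin{equation}\label{rep}
\left|G_e(r)-a_e\int_{r<|y|<\varrho}K_e(y)\,d\mu(y)\right|\le\frac{cH}{r_0}\qquad\text{for }0<r<\varrho\,.
\end{equation}

\emph{Step 5: Conclusion.}
The kernel $K_e$ is even, so \eqref{rep} gives $|G_e(r_i)|\le c\TT_e^\mu(0,R)+cH/r_0$ for $i\ge1$. We insert this in \eqref{two}, where $c_1\theta\le1/2$, and iterate. Since $E(r)\le2\theta^{-n}E(r_i)$ for $r_{i+1}<r\le r_i$, we get
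\begin{equation}\label{below}
\sup_{0<r\le r_0}\frac{E(r)}r\le c\,\TT_e^\mu(0,R)+\frac{cH}{r_0}\,.
\end{equation}
By \eqref{above}, $H\le N_0$ and $\beta\le1$,
$$
\frac H{r_0}+\sup_{r_0\le r\le R}\frac{E(r)}r\le c\left(\frac R{r_0}\right)^{1-\beta}\frac\Theta R\,.
$$
Finally, \eqref{leb} and \eqref{above} give $|\sigma_0|\le c(r_0/R)^\beta\Theta$, that is $R/r_0\le c(\Theta/|\sigma_0|)^{1/\beta}$. This proves \eqref{est}, and \eqref{lin} is the case $\beta=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
We follow the preceding proof with any admissible $\beta$. Since $\sigma(x_0)\neq0$, we have $r_0>0$. If $\TT_e^\mu(x_0,R)<\infty$, then $\MM^\sharp\sigma(x_0,R)<\infty$ by \eqref{below}. Conversely, if $\MM^\sharp\sigma(x_0,R)<\infty$, then $G_e$ is bounded by \eqref{G}. By \eqref{rep} the integrals of $K_e$ over $\{r<|y|<\varrho\}$ are then bounded uniformly in $r$. The fixed annulus $\{\varrho\le|y|\le R\}$ gives a finite contribution, and any single sphere contributes at most $cM$. Hence $\TT_e^\mu(x_0,R)<\infty$.
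\end{proof}

\begin{remark}[Sharpness]\label{sharp}
Suppose that \eqref{est} holds with some exponent $\beta$ for all $p$-harmonic functions. Let $v$ be $p$-harmonic in $\R^n$ with $|Dv|^{p-1}\le c(1+|x|^{\beta'})$, where $\beta'<\beta$. Then $\Theta^{1/\beta}/R\to0$ as $R\to\infty$, so the derivative of $A(Dv)$ vanishes wherever $Dv\ne0$. By continuity $v$ is affine. Thus every $\beta'<\beta$ is admissible.
\end{remark}

\section{Liouville theorems}\label{s4}
Here we prove that $\beta=1$ is admissible in the two cases of Theorem \ref{liou}. The assertion on the conjecture then follows from Corollary \ref{cor}(iii).

Set $\ep:=p-2\le1/3$, and let $u$ be $p$-harmonic in $\R^n$ with $|Du(x)|\le c(1+|x|^{1/(p-1)})$. Manfredi \& Weitsman \cite{MW} proved that $p$-harmonic functions belong to $W^{2,2}_\loc$ when $1<p<3+2/(n-2)$. Since $D^2u=0$ almost everywhere in $\{Du=0\}$, there is a measurable field of unit vectors $\nu$ such that
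\begin{equation}\label{nondiv}
\triangle u=-\ep h\,,\qquad h:=\langle D^2u\,\nu,\nu\rangle\qquad\text{a.e. in }\R^n\,.
\end{equation}
We apply the identity $\|D^2(\eta u)\|_{L^2}=\|\triangle(\eta u)\|_{L^2}$ with a cut-off function $\eta$, and reabsorb the term containing $\ep$. This gives
\begin{equation}\label{growth}
\fint_{B_R}|D^2u|^2\,dx\le cR^{2p'-4}\qquad\text{for }R\ge1\,,
\end{equation}
where $c$ may depend on $u$.

\subsection{A Gaussian estimate}
We denote by $\Ex$ the integral with respect to the standard Gaussian measure on $\R^n$, and by $\|\cdot\|$ the corresponding $L^2$ norm. The next lemma improves on the Cauchy--Schwarz inequality, which would give the constant $1$. Such an improvement is needed to pass the exponent $1/(p-1)=1-\ep+O(\ep^2)$.

\begin{lemma}\label{chaos}
Let $S$ be a symmetric matrix with largest and smallest eigenvalues $b+\omega$ and $b-\omega$, and let $Q(x):=\langle Sx,x\rangle-\operatorname{tr}S$. Then $\omega\,\Ex|Q|\le\sqrt{3/5}\,|S|^2$.
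\end{lemma}

\begin{proof}
We diagonalize $S$, with the two extreme eigenvalues first, and write $(x_1,x_2)=\sqrt{2s}\,(\cos\vartheta,\sin\vartheta)$. Then $s$ has density $e^{-s}$ on $(0,\infty)$, $\vartheta$ is uniform, and
$$
Q=2b(s-1)+2\omega s\cos2\vartheta+Z\,.
$$
Here $s,\vartheta,Z$ are independent, $\Ex Z=0$ and $\Ex Z^2=2|S|^2-4b^2-4\omega^2$. The integrals of $1$, $s^2$ and $(s-1)^2$ against $e^{-3s/2}\,ds$ are $2/3$, $16/27$ and $10/27$. Hence
\begin{align*}
(\Ex|Q|)^2\le\Ex e^{s/2}\;\Ex\big(e^{-s/2}Q^2\big)&=2\left(\frac{40}{27}b^2+\frac{32}{27}\omega^2+\frac23\Ex Z^2\right)\\
&\le\frac83|S|^2-\frac{80}{27}\omega^2\,.
\end{align*}
Multiplying by $\omega^2$ and maximizing in $\omega$ gives $\omega^2(\Ex|Q|)^2\le\frac35|S|^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liou}\textup{(a)}]
Let $0<\ep\le1/20$ and $\alpha_0:=1-13\ep/14$. Since $13/14<1/(1+\ep)$, we have $\alpha_0>1/(p-1)$. Define
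$$
V(t):=\Ex|Du(\sqrt t\,x)|^2-|\Ex Du(\sqrt t\,x)|^2\,.
$$
We shall prove that
\begin{equation}\label{mono}
tV'(t)\ge\alpha_0V(t)\qquad\text{for all }t>0\,.
\end{equation}
As $V(t)\le ct^{1/(p-1)}$ for $t\ge1$, this forces $V(1)=0$, so that $u$ is affine. By scaling it is enough to prove \eqref{mono} at $t=1$.

\emph{Step 1: Hermite expansion.}
Subtract from $u$ an affine function so that the difference $v$ satisfies $\Ex v=0$ and $\Ex Dv=0$. By \eqref{growth}, $v$ belongs to the Gaussian Sobolev space $W^{2,2}$, in which polynomials are dense; for the facts used here see \cite{Bo}. Let $\mathcal Nv:=\langle x,Dv\rangle-\triangle v$. Gaussian integration by parts, performed first for polynomials, gives
\begin{equation}\label{der}
V'(1)=\Ex\langle Dv,D^2v\,x\rangle=\|D^2v\|^2+\Ex(\triangle v\,\mathcal Nv)=\|D^2v\|^2-\ep\,\Ex(h\,\mathcal Nv)\,.
\end{equation}
In the Hermite expansion $v=\sum_{k\ge2}v_k$ we have $\mathcal Nv_k=kv_k$, and
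$$
\|Dv\|^2=\sum_k k\|v_k\|^2\,,\qquad\|D^2v\|^2=\sum_k k(k-1)\|v_k\|^2\,.
$$
Let $S:=\Ex D^2v$, so that $v_2=Q/2$ in the notation of Lemma \ref{chaos}, and $\|Q\|^2=2|S|^2$. Let $w:=v-v_2$ and $d:=\|D^2w\|$. Only the indices $k\ge3$ occur in $w$, and therefore
\begin{equation}\label{herm}
\|D^2v\|^2=|S|^2+d^2\,,\qquad V(1)\le|S|^2+\frac{d^2}2\,,\qquad\|\mathcal Nw\|^2\le\frac32d^2\,.
\end{equation}

\emph{Step 2: The error term.}
We have $h=\langle S\nu,\nu\rangle+\langle D^2w\,\nu,\nu\rangle$ and $|\langle S\nu,\nu\rangle-b|\le\omega\le|S|/\sqrt2$. Since $\mathcal Nv=Q+\mathcal Nw$ has mean zero, we may subtract the constant $b$ from $h$. Lemma \ref{chaos} and \eqref{herm} give
\begin{align*}
\Ex(h\,\mathcal Nv)&\le\omega\,\Ex|Q|+\omega\|\mathcal Nw\|+d\,\big(\|Q\|+\|\mathcal Nw\|\big)\\
&\le\sqrt{\frac35}\,|S|^2+\left(\frac{\sqrt3}2+\sqrt2\right)|S|d+\sqrt{\frac32}\,d^2\\
&\le0.775\,|S|^2+2.29\,|S|d+1.23\,d^2\,.
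\end{align*}
By \eqref{der}, \eqref{herm} and $1-\alpha_0/2\ge1/2\ge10\ep$, it follows that
$$
V'(1)-\alpha_0V(1)\ge\ep\big(0.153\,|S|^2-2.29\,|S|d+8.77\,d^2\big)\,.
$$
The quadratic form is non-negative, because $4\cdot0.153\cdot8.77>5.36>(2.29)^2$. This proves \eqref{mono}.
\end{proof}

\subsection{The three-dimensional case}
\begin{lemma}\label{cordes}
Let $7/4\le\lambda<2$ and
$$
k(\lambda):=\frac{(2\lambda-1)(12\lambda-6-2\lambda^2)}{(2-\lambda)^2(3+\lambda)^2}\,.
$$
Assume that $v\in W^{2,2}_\loc(\R^3\setminus\{0\})$ and that $|x|^{-2}v$, $|x|^{-1}Dv$ and $D^2v$ are square integrable with respect to $|x|^{1-2\lambda}dx$. Then
\begin{equation}\label{cor3}
\int\big(|D^2v|^2-|\triangle v|^2\big)|x|^{1-2\lambda}\,dx\le k(\lambda)\int|\triangle v|^2|x|^{1-2\lambda}\,dx\,.
\end{equation}
\end{lemma}

\begin{proof}
By approximation we may take $v\in C_0^\infty(\R^3\setminus\{0\})$. We expand in spherical harmonics and use Plancherel's theorem in the variable $\log|x|$. It then suffices to prove the corresponding inequality on the unit sphere for $f=|x|^sY(x/|x|)$. Here $\operatorname{Re}s=\lambda$, and $Y$ is an $L^2$-normalized spherical harmonic with eigenvalue $\Lambda=l(l+1)$. Bochner's formula on $S^2$ gives
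\begin{align*}
\int_{S^2}|D^2f|^2&=|s|^2|s-1|^2+2|s-1|^2\Lambda+\Lambda(\Lambda-1)-2\lambda\Lambda+2|s|^2\,,\\
\int_{S^2}|\triangle f|^2&=|s(s+1)-\Lambda|^2\ge\big(\lambda(\lambda+1)-\Lambda\big)^2\,.
\end{align*}
The difference of the two integrals equals $(2\lambda-1)\big((2\lambda-1)\Lambda-2|s|^2\big)$, and we may replace $|s|$ by $\lambda$ in an upper bound. The result is non-positive for $l=0,1$. For $\Lambda\ge6$, its quotient by $(\lambda(\lambda+1)-\Lambda)^2$ is decreasing in $\Lambda$, and it equals $k(\lambda)$ at $\Lambda=6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liou}\textup{(b)}]
By \eqref{nondiv}, the trace of $D^2u$ on the plane orthogonal to $\nu$ is $-(1+\ep)h$. Hence $|D^2u|^2\ge h^2+(1+\ep)^2h^2/2$, that is
\begin{equation}\label{pt}
|D^2u|^2-|\triangle u|^2\ge k_p|\triangle u|^2\,,\qquad k_p:=\frac{(3-\ep)(1+\ep)}{2\ep^2}=\frac{4p'-5}{2(2-p')^2}\,.
\end{equation}
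For $\lambda=p'\in[7/4,2)$ we compute
$$
2(2-\lambda)^2(3+\lambda)^2\big(k_p-k(\lambda)\big)=12\lambda^3-33\lambda^2+54\lambda-57\,.
$$
This polynomial is increasing and equals $3/4$ at $\lambda=7/4$. By continuity we can fix $\lambda\in(p',2)$ with $k(\lambda)<k_p$.

Unless $u$ is constant, we may assume after a translation that $Du(0)\ne0$, so that $u$ is smooth near the origin. The function $v(x):=u(x)-u(0)-\langle Du(0),x\rangle$ satisfies the assumptions of Lemma \ref{cordes}: near the origin because $\lambda<2$, and at infinity because of \eqref{growth} and $\lambda>p'$. Comparing \eqref{cor3} with \eqref{pt} gives $\triangle v=0$. Then \eqref{cor3} gives $D^2v=0$.
\end{proof}

\section{Very weak solutions}\label{s5}
Following \cite{BG} and \cite[Definition 1.2]{DKM}, we call $u\in W^{1,p-1}_\loc(\Omega)$ a SOLA to \eqref{eq} if there are weak solutions $u_i$ with smooth data $\mu_i$ such that $u_i\to u$ in $W^{1,p-1}_\loc(\Omega)$, $\mu_i\rightharpoonup\mu$ locally in the sense of measures, and
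$$
\limsup_{i\to\infty}|\mu_i|(B)\le|\mu|(\overline B)\qquad\text{for every ball }B\Subset\Omega\,.
$$
In particular $A(Du_i)\to\sigma$ in $L^1_\loc$. The class of SOLA is invariant under the scalings used in Section \ref{s3}. The proofs of Theorems \ref{main} and \ref{crit} use the equation in three places only.

The first is the distributional formulation, in Step 4. It clearly passes to the limit.

The second is Lemma \ref{nondeg}. Its hypothesis is a strict inequality, so it holds for $u_i$ and $\mu_i$ when $i$ is large, with $|\mu_i|(\overline B_r)=|\mu_i|(B_r)$. The proof shows that the corresponding maps $\tau_i$ are bounded in $C^3(\overline B_{r/4})$. A subsequence converges in $C^2$, and the limit satisfies \eqref{n2} and, by Fatou's lemma, \eqref{n1}.

The third is the choice of $v_j$ in Lemma \ref{deg}. For this we only need, for every $\eta>0$, a $p$-harmonic function $v$ in $B_r$ with
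$$
\fint_{B_r}|Du-Dv|^{p-1}\,dx\le c\,m(r)+\eta\,.
$$
By \eqref{comp}, the comparison function of $u_i$ has this property when $i$ is large.

Theorems \ref{main} and \ref{crit} are therefore proved for SOLA as well.

\section{Integrability and regularity estimates}\label{s6}
We first record the properties of $\TT^\mu$. The kernel $K_e(y)$ is smooth in $(e,y)$ for $y\ne0$ and homogeneous of degree $-n$ in $y$. It has mean zero on spheres, being the derivative of a map homogeneous of degree $1-n$. Regard $y\mapsto(e\mapsto K_e(y))$ as a kernel with values in the Hilbert space $W^{n,2}(S^{n-1})$, which embeds in $C^0(S^{n-1})$. Then $\TT^\mu$ is dominated by the maximal truncation of one Hilbert space valued Calder\'on--Zygmund operator. By the classical theory \cite[Chapter II]{St}, \cite[Chapters IV--V]{GR}, for $1<\gamma<\infty$ and $w\in A_\gamma$ we have
\begin{equation}\label{map}
\|\TT^f(\cdot,R)\|_{L^\gamma(\R^n,w)}+\|\MM^f(\cdot,R)\|_{L^\gamma(\R^n,w)}\le c\|f\|_{L^\gamma(\R^n,w)}\,,
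\end{equation}
with $c$ independent of $R$.

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\overline B_{2R}\subset\Omega$, and let $f$ be the restriction of $\mu$ to $\overline B_{2R}$. By \eqref{lin}, for $x\in B_R$,
\begin{equation}\label{loc}
\MM^\sharp\sigma(x,R)\le c\,\TT^f(x,R)+c\,\MM^f(x,R)+\frac cR\fint_{B_{2R}}|\sigma|\,dy\,.
\end{equation}
As in \eqref{G}, the mollifications of $\sigma$ satisfy $|D(\sigma*\phi_r)(x)|\le c\,\MM^\sharp\sigma(x,R)$ for $r\le R$. Hence, if $\MM^\sharp\sigma(\cdot,R)\in L^\gamma(B_R)$ with $1<\gamma\le\infty$, then $\sigma\in W^{1,\gamma}(B_R)$ and $|D\sigma|\le c\,\MM^\sharp\sigma(\cdot,R)$ almost everywhere.

Assertion (i) now follows from \eqref{loc} and \eqref{map}, used first with $w\equiv1$ and then with a general weight.

For (ii), let $\omega$ be the modulus of continuity of $\mu$. Since $K_e$ has mean zero on spheres,
$$
\TT^f(x,R)\le c\int_0^R\omega(\varrho)\,\frac{d\varrho}\varrho\,.
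$$
So the right-hand side of \eqref{loc} is bounded, and $\sigma\in W^{1,\infty}(B_R)$.

For (iii) we return to the proof of Theorem \ref{main}, with $\beta=1$ and any center $x_0\in B_R$. If $r_0\le r\le R$, then \eqref{above} and Jensen's inequality give
$$
\fint_{B(x_0,r)}|Du|\,dx\le c\left(\frac{r\Theta}R\right)^{\frac1{p-1}}\,.
$$
If $r<r_0$, we use \eqref{inv}, \eqref{leb}, \eqref{above}, $H\le N_0$ and $\kappa\ge1/(p-1)$ to get
$$
\fint_{B(x_0,r)}|Du-z_0|\,dx\le cN_0^{p'-2}\left(\frac r{r_0}\right)^\kappa H\le c\left(\frac{rN_0}{r_0}\right)^{\frac1{p-1}}\le c\left(\frac{r\Theta}R\right)^{\frac1{p-1}}\,.
$$
When $\mu$ is locally bounded, $\Theta$ is bounded uniformly for $x_0\in B_R$. Campanato's characterization of H\"older continuity then gives $Du\in C^{0,1/(p-1)}_\loc(B_R)$.
\end{proof}

\end{document}
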